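\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\title[Bi-Hamiltonian Structures of Degree 2]{Bi-Hamiltonian Structures of Degree 2 and Pencils of Three-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
Pairs of non-degenerate Hamiltonian operators of degree 2 are studied without assuming that either has a constant form. Their compatibility is shown to be equivalent to three pointwise algebraic identities. The analytic pairs with simple non-constant eigenvalues are then classified locally, in every dimension, by curves of transvections preserving a pencil of three-forms. Those given by flat symplectic connections in dimension $2n$ depend on $n(2n+1)$ functions of one variable, and all the others have a common Casimir.
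\end{abstract}

\maketitle

\section{Introduction}

A matrix $P$ of differential operators in $\partial=d/dx$, with coefficients depending on a loop $u(x)$ in a manifold $M$, is called Hamiltonian if
$$\{F,G\}=\int\frac{\delta F}{\delta u^i}\,P^{ij}\frac{\delta G}{\delta u^j}\,dx$$
is a Poisson bracket. Two such operators are compatible if all their linear combinations are Hamiltonian, and since the work of Magri \cite{Magri} compatible pairs have been a basic source of integrable systems. Dubrovin and Novikov \cite{DN} singled out the operators which are homogeneous when each $x$-derivative is given degree one. Their coefficients are geometric objects on $M$.

In degree 1 a non-degenerate operator is given by a flat metric, and a compatible pair by a flat pencil of metrics \cite{Dub}. Ferapontov \cite{Fera} and Mokhov \cite{Mok} reduced the pencils with distinct eigenvalues to an integrable system of Lam\'e type. If the eigenvalues are also non-constant, pencils in $N$ components depend on $N^2$ functions of one variable \cite[Appendix]{DLZ}.

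In degree 2, Potemin \cite{Pot} and Doyle \cite{Doyle} showed that an operator is given by a flat connection and a two-form whose covariant derivative is totally skew. Vergallo and Vitolo \cite{VV} assembled these into a constant three-form in one more dimension. The operator has a constant form only when the two-form is closed, and it is then said to be of \emph{Darboux type}. Ferguson \cite{Ferg} described compatible pairs of Darboux type by two identities for a multiplication of covectors, and gave examples. He left arbitrary pairs open, remarking that their compatibility does not appear to reduce to algebraic constraints. Later work has treated single operators of higher degree \cite{CC,CV}, and pairs which involve operators of degree 1 \cite{BKM,LV,LOV}. We know of no later treatment of pairs in which both operators have degree 2.

This paper removes the Darboux hypothesis and classifies the pairs with simple non-constant eigenvalues, which we call regular. Section \ref{sec:ops} recalls the geometry of one operator. Section \ref{sec:pairs} gives an algebraic criterion for the compatibility of any two (Theorem \ref{thm:compat}), and shows that the ratio of their leading coefficients is a Nijenhuis tensor. Section \ref{sec:lax} associates a Lax system with a regular pair. Section \ref{sec:class} contains the main result, Theorem \ref{thm:main}: a regular pair is classified by finitely many constants and $n$ curves, where $\dim M=2n$, each curve being subject to one tensorial algebraic constraint. Section \ref{sec:solve} solves this constraint. It gives the count of $n(2n+1)$ functions for Darboux type, shows that every other regular pair has a common Casimir, and constructs such pairs explicitly in all dimensions $2n\ge4$.

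\section{Hamiltonian Operators of Degree 2}\label{sec:ops}

All operators considered have the form
$$P^{ij}=a^{ij}\partial^2+b^{ij}_ku^k_x\partial+c^{ij}_{kl}u^k_xu^l_x+c^{ij}_ku^k_{xx},\qquad \det(a^{ij})\neq0 .$$
We regard $a$ as a map $T^*M\to TM$. Its inverse is $g$, and $g(X,Y)=g_{ij}X^iY^j$, so that $g(X,a\xi)=\xi(X)$. The following result is due to \cite{Pot,Doyle}; an invariant version is in \cite[Section 2]{Ferg}.

\begin{theorem}\label{thm:DP}
$P$ is Hamiltonian if and only if $a$ is skew and
$$P=\nabla_x\circ a\circ\nabla_x ,$$
where $\nabla_x$ is the derivative along the loop with respect to a flat torsion-free connection $\nabla$ for which $T(X,Y,Z)=(\nabla_Xg)(Y,Z)$ is totally skew. In that case $\nabla T=0$ and $dg=3T$. The operator is of Darboux type if and only if $T=0$.
\end{theorem}

We record some formulae valid for any non-degenerate bivector $a$ and any connection, written in a chart as $\nabla_XY=\partial_XY+\Gamma(X,Y)$. Define matrices $C_\xi$ and $J_\xi$, linear in the covector $\xi$, by
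\begin{equation}\label{eq:CJ}
\xi(\Gamma(X,Y))=-g(Y,C_\xi X),\qquad J_\xi X=(\nabla_Xa)\xi .
\end{equation}
Then $a\nabla_X\xi=a\,\partial_X\xi+C_\xi X$. The Leibniz rule gives
\begin{align}
\eta(J_\xi X)&=\eta\big((\partial_Xa)\xi\big)+\xi(C_\eta X)-\eta(C_\xi X),\label{eq:Jlin}\\
(\nabla_Xg)(Y,a\xi)&=g(J_\xi X,Y).\label{eq:TJ}
\end{align}
For $P=\nabla_x\circ a\circ\nabla_x$, one integration by parts gives
\begin{equation}\label{eq:form}
-\int\eta(P\xi)\,dx=\int\Big(\eta_x(a\xi_x)+\eta_x(C_\xi u_x)-\xi_x(C_\eta u_x)+g(C_\xi u_x,C_\eta u_x)\Big)dx .
\end{equation}
Thus $C_\xi$ is the matrix $c^{ij}_k\xi_j$, and only the last term of (\ref{eq:form}) is non-linear in $(a,C)$.

\section{Compatible Pairs}\label{sec:pairs}

In this section the data may be smooth or holomorphic. Let $P$ and $\tilde P$ be Hamiltonian, with data $(g,\nabla)$ and $(\tilde g,\tilde\nabla)$. Put
$$P_\lambda=\tilde P-\lambda P,\qquad L=\tilde a\,g,\qquad R=(L-\lambda)^{-1}.$$
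The leading coefficient of $P_\lambda$ is $a_\lambda=(L-\lambda)a$, with inverse $g_\lambda(X,Y)=g(X,RY)$. A star denotes the adjoint with respect to $g$. The form $g(X,AY)$ is skew when $A^*=A$ and symmetric when $A^*=-A$. In particular $L^*=L$.

\begin{definition}
For a covector $\xi$, the endomorphisms $C_\xi$ and $K_\xi$ of $TM$ are given by
$$\tilde g(Y,C_\xi X)=-\xi(\tilde\nabla_XY-\nabla_XY),\qquad K_\xi X=(\tilde\nabla_X\tilde a)\xi-L(\nabla_Xa)\xi .$$
\end{definition}

\begin{theorem}\label{thm:compat}
$P$ and $\tilde P$ are compatible if and only if, for all covectors $\xi$ and $\eta$,
\begin{equation}\label{eq:compat}
C_\xi^*=-C_\xi,\qquad K_\xi^*=K_\xi,\qquad [K_\eta,C_\xi]=2\,C_\eta C_\xi .
\end{equation}
\end{theorem}

The multiplication of \cite{Ferg} is $\xi\circ\eta=\xi C_\eta$. If both operators are of Darboux type then $K=0$, and (\ref{eq:compat}) reduces to the two identities of \cite[Theorem 3.3]{Ferg}.

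We prove the theorem in flat coordinates for $\nabla$, where $C$ is the matrix (\ref{eq:CJ}) of $\tilde P$ and the corresponding matrix of $P$ is zero. The only possible connection for $P_\lambda$ is therefore $\nabla^\lambda=\nabla+\Gamma_\lambda$, where
\begin{equation}\label{eq:Gl}
\xi(\Gamma_\lambda(X,Y))=-g(Y,RC_\xi X).
\end{equation}
By Theorem \ref{thm:DP} and (\ref{eq:form}), compatibility means that, for $\lambda$ outside the spectrum of $L$,
\begin{itemize}
\item[(a)] $\nabla^\lambda$ is torsion-free;
\item[(b)] $T_\lambda=\nabla^\lambda g_\lambda$ is totally skew;
\item[(c)] $\nabla^\lambda$ is flat;
\item[(d)] $g_\lambda(C_\xi X,C_\eta X)$ is independent of $\lambda$.
\end{itemize}
Conditions (a)--(c) hold at $\lambda=0$ because $\tilde P$ is Hamiltonian.

\begin{lemma}\label{lem:ab}
Condition {\rm(a)} is equivalent to $C_\xi^*=-C_\xi$, and {\rm(b)} to $K_\xi^*=K_\xi$. When they hold, $C_\xi$ and $K_\xi$ commute with $L$.
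\end{lemma}

\begin{proof}
By (\ref{eq:Gl}), condition (a) says that $RC_\xi$ is skew-adjoint, that is, $C_\xi(L-\lambda)=-(L-\lambda)C_\xi^*$. This holds at $\lambda=0$. It therefore holds for all $\lambda$ exactly when $C_\xi^*=-C_\xi$, and then $C_\xi L=LC_\xi$.

Let $J$, $\tilde J$ and $J^\lambda$ belong to $(a,\nabla)$, $(\tilde a,\tilde\nabla)$ and $(a_\lambda,\nabla^\lambda)$. By (\ref{eq:Jlin}), $J^\lambda=\tilde J-\lambda J=K+(L-\lambda)J$. Hence (\ref{eq:TJ}) gives
\begin{equation}\label{eq:Tl}
T_\lambda(X,Y,a_\lambda\xi)=g_\lambda(J^\lambda_\xi X,Y)=g\big((RK_\xi+J_\xi)X,Y\big).
\end{equation}
Since $P$ is Hamiltonian, $J_\xi^*=J_\xi$. So (b) says that $K_\xi(L-\lambda)=(L-\lambda)K_\xi^*$, and we conclude as before.
\end{proof}

\begin{lemma}\label{lem:c}
Given {\rm(a)} and {\rm(b)}, condition {\rm(c)} is equivalent to $[K_\eta,C_\xi]=C_\eta C_\xi+C_\xi C_\eta$.
\end{lemma}

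\begin{proof}
Take $X,Y,\xi,\eta$ constant, and put $\zeta=\nabla^\lambda_Y\xi$, so that $a_\lambda\zeta=C_\xi Y$. Then $a_\lambda\nabla^\lambda_X\zeta=\nabla^\lambda_X(C_\xi Y)-J^\lambda_\zeta X$. Using $\eta(J^\lambda_\zeta X)=-\zeta(J^\lambda_\eta X)$ and Lemma \ref{lem:ab}, we obtain
\begin{align*}
\eta(a_\lambda\nabla^\lambda_X\nabla^\lambda_Y\xi)
&=\eta\big((\partial_XC_\xi)Y\big)+g_\lambda(C_\eta X,C_\xi Y)+g_\lambda(J^\lambda_\eta X,C_\xi Y)\\
&=\eta\big((\partial_XC_\xi)Y\big)+g(X,J_\eta C_\xi Y)+g\big(X,R(K_\eta-C_\eta)C_\xi Y\big).
\end{align*}
The curvature is found by antisymmetrising in $X$ and $Y$. Since $g(X,AY)-g(Y,AX)=g(X,(A+A^*)Y)$, the result is an expression independent of $\lambda$ plus
$$g\big(X,R([K_\eta,C_\xi]-C_\eta C_\xi-C_\xi C_\eta)Y\big).$$
The sum vanishes at $\lambda=0$, and the displayed term tends to zero as $\lambda\to\infty$. So the sum vanishes for all $\lambda$ exactly when the displayed term is identically zero.
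\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compat}]
Assume (a) and (b). The expression in (d) is $-g(X,RC_\xi C_\eta X)$. It is independent of $\lambda$ exactly when it vanishes, that is, when $C_\xi C_\eta$ is self-adjoint. This means $C_\xi C_\eta=C_\eta C_\xi$, so (c) and (d) give the third identity in (\ref{eq:compat}). Conversely, $[K_\eta,C_\xi]$ is self-adjoint. The third identity therefore implies that $C_\xi$ and $C_\eta$ commute, and hence (c) and (d).
\end{proof}

For Darboux type the next statement follows from the compatibility of the Poisson bivectors $a$ and $\tilde a$ \cite{Ferg}. In general these bivectors are not Poisson.

\begin{corollary}
If $P$ and $\tilde P$ are compatible, the Nijenhuis torsion $N_L$ vanishes.
\end{corollary}

\begin{proof}
Put $A=L-\lambda$. By (\ref{eq:Tl}) with $\xi=gZ$, the function $T_\lambda(AX,Y,AZ)$ is polynomial in $\lambda$. By skew-symmetry, so is $dg_\lambda(AX,AY,Z)$. In the invariant formula for this exterior derivative, five of the six terms have $AX$ or $AY$ as an argument of $g_\lambda$, and are polynomial. The sixth is $-g_\lambda([AX,AY],Z)$, and
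$$[AX,AY]=N_L(X,Y)+A\big([AX,Y]+[X,AY]-A[X,Y]\big).$$
So $RN_L$ is polynomial in $\lambda$. It vanishes at infinity, and is therefore zero.
\end{proof}

\section{Regular Pencils and Lax Systems}\label{sec:lax}

From now on we work with holomorphic germs at a point $p\in M$, and $P$ and $\tilde P$ are compatible. There is no summation convention. The characteristic polynomial of $L$ is the square of a Pfaffian, so $L$ has at most $n$ distinct eigenvalues.

\begin{definition}
The pencil $P_\lambda$ is \emph{regular} at $p$ if $L(p)$ has $n$ distinct eigenvalues, and the eigenvalue functions $t_1,\dots,t_n$ have non-zero differentials at $p$. We write $s_i=t_i(p)$.
\end{definition}

\subsection{The form of a regular pencil}
The generalised eigenspaces $E_i$ of $L$ are mutually orthogonal symplectic planes. A self-adjoint operator on such a plane is a scalar, so $L=t_i$ on $E_i$. Write $g=\sum\sigma_i$, where $\sigma_i$ is an area form on $E_i$ extended by zero.

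\begin{proposition}\label{prop:poles}
For a regular pencil,
\begin{equation}\label{eq:poles}
g_\lambda=\sum_i\frac{\sigma_i}{t_i-\lambda},\qquad
T_\lambda=\sum_i\frac{\theta_i\wedge\sigma_i}{t_i-\lambda},\qquad
\Gamma_\lambda=-\sum_i\frac{dt_i\otimes dt_i\otimes v_i}{t_i-\lambda},
\end{equation}
where the one-form $\theta_i$ vanishes on $E_i$, $dt_i\wedge\sigma_i=0$ and $dt_i(v_i)=1$.

Conversely, take a flat torsion-free $\nabla$, vector fields $v_i$, two-forms $\sigma_i$ of rank 2 with non-degenerate sum, and functions $t_i$ with distinct non-zero values, such that $dt_i\ne0$ and $dt_i\wedge\sigma_i=0$. If $g_\lambda$ and $\nabla+\Gamma_\lambda$, defined by (\ref{eq:poles}), satisfy the conditions of Theorem \ref{thm:DP} for all $\lambda$, then the corresponding operators form a regular pencil.
\end{proposition}

\begin{proof}
Let $X\in E_i$, $Y\in E_j$ and $Z\in E_k$. By (\ref{eq:Tl}),
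$$T_\lambda(X,Y,Z)=\frac1{t_k-\lambda}\Big(\frac{c}{t_i-\lambda}+c'\Big)$$
with $c,c'$ independent of $\lambda$. Now permute the arguments. If $i,j,k$ are distinct there can be no pole, so the component vanishes. If $i=j\ne k$ there can only be a simple pole at $t_i$. This gives the formula for $T_\lambda$.

By Lemma \ref{lem:ab}, $K_\eta$ is a scalar on each $E_i$ and $C_\xi$ preserves each $E_i$. So they commute, and $C_\eta C_\xi=0$. On the plane $E_i$, all the $C_\xi$ are therefore multiples of one nilpotent operator. By (\ref{eq:Gl}), at each point the coefficient of $-1/(t_i-\lambda)$ in $\Gamma_\lambda$ is $\alpha\otimes\alpha\otimes v$, for some vector $v$ and covector $\alpha$ with $\alpha\wedge\sigma_i=0$. The coefficient of $(t_i-\lambda)^{-2}$ in $\nabla^\lambda_Xg_\lambda$ is then
$$-X(t_i)\sigma_i+\alpha(X)\,\alpha\wedge\iota_v\sigma_i=\big(\alpha(v)\alpha(X)-X(t_i)\big)\sigma_i .$$
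This must vanish, so $dt_i=\alpha(v)\alpha$. Since $dt_i\ne0$, we may rescale so that $\alpha=dt_i$ and $\alpha(v)=1$.

For the converse, $a_\lambda=\sum(t_i-\lambda)\sigma_i^{-1}$ is affine in $\lambda$. In flat coordinates for $\nabla$,
$$C_\xi X=\sum_i\xi(v_i)\,dt_i(X)\,\sigma_i^{-1}dt_i$$
is independent of $\lambda$, and lies in a subspace isotropic for every $g_\lambda$. By (\ref{eq:form}) the operators have the form $\tilde P-\lambda P$, and $P$ is Hamiltonian by passage to the limit $\lambda\to\infty$.
\end{proof}

In particular $dt_1,\dots,dt_n$ are linearly independent.

\subsection{The Lax system}
Flat coordinates for $\nabla$ identify $(M,p)$ with $(V,0)$, where $V=T_pM$. Following \cite{VV}, we add one dimension. Let $W=\C\oplus V$, let $e\in W^*$ be the first coordinate, and put $U=(1,u)$ and $U_0=(1,0)$. A form on $V$ at the point $u$ is extended to $W$ so that its contraction with $U$ is zero.

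On the trivial bundle $M\times W$ define a connection by $D^\lambda_XU=X$ and $D^\lambda_XY=\nabla^\lambda_XY$. It is flat exactly when $\nabla^\lambda$ is flat and torsion-free, and it preserves $e$. Put
$$\Omega_\lambda=e\wedge g_\lambda+T_\lambda .$$
The components of $D^\lambda\Omega_\lambda$ are $\nabla^\lambda g_\lambda-T_\lambda$ and $\nabla^\lambda T_\lambda$, so $\Omega_\lambda$ is parallel. Conversely, for any parallel three-form $\Omega$, the two-form $\iota_U\Omega$ has totally skew covariant derivative $\Omega|_V$.

\begin{definition}\label{def:lax}
Let $s_1,\dots,s_n$ be distinct and non-zero. A \emph{Lax system} consists of germs at $t=s$ of rank one projectors $B_i(t)=v_i\otimes\chi_i$ of $W$, and of decomposable three-forms $\Omega_i(t)$, with the following properties.
\begin{itemize}
\item[(L1)] The equations
\begin{equation}\label{eq:lax}
\partial_i\psi=\frac{B_i}{t_i-\lambda}\,\psi,\qquad \partial_i=\frac{\partial}{\partial t_i},
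\end{equation}
define a flat connection, for which $e$ and $\Omega_\lambda=\sum\Omega_i/(t_i-\lambda)$ are parallel.
\item[(L2)] $\chi_i\wedge\Omega_i=0$.
\item[(L3)] At $t=s$ we have $B_iU_0=0$ and $B_i(\partial_iB_i)U_0\neq0$, and $\sum\iota_{U_0}\Omega_i$ is non-degenerate on $V$.
\end{itemize}
\end{definition}

Taking residues in $\lambda$ shows that flatness is equivalent to
\begin{equation}\label{eq:sch}
\partial_jB_i=\frac{[B_j,B_i]}{t_j-t_i},\qquad j\neq i .
\end{equation}
These are the Schlesinger equations with the conditions on $\partial_iB_i$ omitted.

\begin{proposition}\label{prop:lax}
Germs of regular pencils on $(V,0)$, with $\nabla$ the standard connection and the eigenvalues numbered, correspond bijectively to Lax systems. The eigenvalues $t_i(u)$ are the solution of $B_1(t)U=\dots=B_n(t)U=0$.
\end{proposition}

\begin{proof}
Given a pencil, put $\chi_i=dt_i$, $B_i=v_i\otimes\chi_i$ and $\Omega_i=(e+\theta_i)\wedge\sigma_i$. By (\ref{eq:poles}), $D^\lambda=d-\sum B_i\,dt_i/(t_i-\lambda)$. The residue of its curvature at $t_i$ gives
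$$dB_i\wedge dt_i=\sum_{j\ne i}\frac{[B_j,B_i]}{t_j-t_i}\,dt_j\wedge dt_i .$$
So $dB_i$ is a combination of the $dt_j$, and $B_i$ is a function of $t$ alone. The same holds for the $\Omega_i$, because $\Omega_\lambda$ is parallel. By (\ref{eq:sch}), $(\partial_jB_i)U=0$ for $j\ne i$. Differentiating $B_iU=0$ therefore gives
\begin{equation}\label{eq:dt}
(\partial_iB_i)U\;dt_i+B_i\,du=0 .
\end{equation}
Hence $(\partial_iB_i)U=-v_i$, which completes (L3).

Conversely, take a Lax system and consider the $n$ equations $\chi_i(t)(U)=0$. On their solution set the Jacobian in $t$ is diagonal by (\ref{eq:sch}), and it is invertible near $(s,0)$ by (L3). So they define $t(u)$, and by (\ref{eq:dt}) $dt_i$ is a non-zero multiple of $\chi_i$.

Since $B_iU=0$ and $eB_i=0$, the pull-back of (\ref{eq:lax}) is $D^\lambda$ for a flat torsion-free connection of the form (\ref{eq:poles}). The two-forms $\sigma_i=\iota_U\Omega_i$ are decomposable and have non-degenerate sum, and $dt_i\wedge\sigma_i=0$ by (L2). The form $g_\lambda=\iota_U\Omega_\lambda$ has totally skew covariant derivative. Proposition \ref{prop:poles} now gives a regular pencil, and the two constructions are inverse to each other.
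\end{proof}

\section{Classification of Regular Pencils}\label{sec:class}

\begin{definition}\label{def:data}
A \emph{seed} on a vector space $V$ of dimension $2n$ consists of distinct non-zero numbers $s_i$, a splitting $V=E_1\oplus\dots\oplus E_n$ into planes with area forms $\sigma_i$, covectors $\theta_i$ vanishing on $E_i$, and covectors $\chi_i\ne0$ with $\chi_i\wedge\sigma_i=0$. Put
$$g^0_\lambda=\sum_i\frac{\sigma_i}{s_i-\lambda},\qquad T^0_\lambda=\sum_i\frac{\theta_i\wedge\sigma_i}{s_i-\lambda}.$$
A \emph{monodromy datum} for the seed consists of holomorphic germs $w_i(\lambda)\in V$ and $\alpha_i(\lambda)\in V^*$ at $\lambda=s_i$, for $i=1,\dots,n$, such that $\chi_i(w_i(s_i))=1$ and
\begin{equation}\label{eq:constraint}
\iota_{w_i}T^0_\lambda=\iota_{w_i}g^0_\lambda\wedge\alpha_i .
\end{equation}
\end{definition}

The seed of a regular pencil is the value at $p$ of $(t_i,E_i,\sigma_i,\theta_i,dt_i)$. It is determined by the 1-jets of $g$ and $\tilde g$.

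Write $\phi_i=e+\alpha_i$, $\Omega^0_i=(e+\theta_i)\wedge\sigma_i$ and $\Omega^0_\lambda=e\wedge g^0_\lambda+T^0_\lambda$. Separating the terms that contain $e$ shows that (\ref{eq:constraint}) is equivalent to
\begin{equation}\label{eq:constraint2}
\phi_i\wedge\iota_{w_i}\Omega^0_\lambda=0 .
\end{equation}
Contraction with $w_i$ then gives $\phi_i(w_i)=0$. The pull-back of a form $\Omega$ by $1+w\otimes\phi$ is $\Omega+\phi\wedge\iota_w\Omega$. So (\ref{eq:constraint2}) says that the transvections $1+c\,w_i\otimes\phi_i$, $c\in\C$, preserve $\Omega^0_\lambda$.

\begin{theorem}\label{thm:main}
For a regular pencil there is a unique monodromy datum with the following property. For $\lambda\ne s_i$ near $s_i$, the monodromy of (\ref{eq:lax}) as $t_i$ makes a small positive circuit of $\lambda$, starting from $t=s$, is
\begin{equation}\label{eq:mon}
1+2\pi\sqrt{-1}\,(\lambda-s_i)\,w_i(\lambda)\otimes\phi_i(\lambda).
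\end{equation}
Every seed together with a monodromy datum arises from exactly one germ of a regular pencil on $(V,0)$ with $\nabla$ the standard connection. Two germs are related by a change of coordinates if and only if their seeds and monodromy data are related by a linear isomorphism and a renumbering.
\end{theorem}

The proof uses a Riemann--Hilbert problem to assemble a solution from data along the coordinate axes, an idea which goes back to Krichever \cite{Kri}. In the present case the data along the axes can be written in closed form.

Let $w(\lambda)\in W$ and $\phi(\lambda)\in W^*$ be germs at $s_i$ with $\phi(w)=0$ and $\chi_i(w(s_i))=1$, where $\chi_i$ is the covector of the seed. Put $\kappa=\chi_i/\chi_i(w)$ and
\begin{equation}\label{eq:model}
\Psi_i=1+w\otimes\Big(\frac{t_i-s_i}{s_i-\lambda}\,\kappa-(t_i-\lambda)\log\frac{t_i-\lambda}{s_i-\lambda}\;\phi\Big).
\end{equation}
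Differentiation shows that
\begin{equation}\label{eq:modelode}
\partial_i\Psi_i=\Big(\frac{w\otimes\kappa}{t_i-\lambda}-w\otimes\phi\Big)\Psi_i,\qquad \Psi_i\big|_{t_i=s_i}=1 .
\end{equation}
The monodromy of $\Psi_i$ is $1+2\pi\sqrt{-1}\,(\lambda-s_i)\,w\otimes\phi$.

For a Lax system, let $\Psi(t,\lambda)$ be the fundamental solution of (\ref{eq:lax}) with $\Psi(s,\lambda)=1$. For $t$ near $s$ it is holomorphic and invertible when $\lambda$ lies outside small discs about the $s_i$, and $\Psi(t,\infty)=1$.

\begin{lemma}\label{lem:local}
For each $i$ there are germs $w,\phi$ as above, with $\phi(U_0)=1$, such that $\Psi=G_i\Psi_i$. Here $G_i(t,\lambda)$ is holomorphic and invertible near $(s,s_i)$, and $G_i(s,\lambda)=1$.
\end{lemma}

\begin{proof}
Transport in the directions $t_j$ with $j\ne i$ is holomorphic for $\lambda$ near $s_i$. So it suffices to work on the axis where $t_j=s_j$ for $j\ne i$. There we apply the method of Frobenius, with $\lambda$ as a parameter.

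Put $z=t_i-\lambda$ and expand $B_i=\sum_{k\geq0}b_k(\lambda)z^k$. A series $F=\sum_{k\ge0}F_k(\lambda)z^k$ with $F_0=1$ carries solutions of $\partial_z\psi=(b_0/z+N)\psi$ to solutions of (\ref{eq:lax}) if
$$(k-\operatorname{ad}b_0)F_k=\sum_{l=1}^kb_lF_{k-l}-F_{k-1}N,\qquad k\ge1 .$$
As $b_0$ is a projector, $\operatorname{ad}b_0$ is semisimple with eigenvalues $0,\pm1$. Choose $N=b_0b_1(1-b_0)$, the component of $b_1$ with eigenvalue $1$. Then the equation for $k=1$ has a solution holomorphic in $\lambda$. For $k\ge2$ the inverse of $k-\operatorname{ad}b_0$ is $O(1/k)$, uniformly for $\lambda$ near $s_i$. The usual majorant argument shows that $F$ is holomorphic in $(t_i,\lambda)$ near $(s_i,s_i)$.

Let $F_*(\lambda)$ be the value of $F$ at $t_i=s_i$, so that $F_*(s_i)=1$. Replace $F$ by $FF_*^{-1}$, and conjugate $b_0$ and $N$ by $F_*$. Then $F=1$ at $t_i=s_i$, and still $N=b_0N(1-b_0)$. At $\lambda=s_i$ we have
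$$b_0=v_i\otimes\chi_i,\qquad NU_0=B_i(\partial_iB_i)U_0=-v_i .$$
Hence $N=-w\otimes\phi$ and $b_0=w\otimes\kappa'$, where
$$w=-NU_0,\quad \phi(U_0)=1,\quad \phi(w)=0,\quad \kappa'(w)=1,\quad w(s_i)=v_i,\quad \kappa'(s_i)=\chi_i .$$
Thus $\Psi=F\Psi_i'$, where $\Psi_i'$ is (\ref{eq:model}) with $\kappa'$ in place of $\kappa$. Finally, $\kappa'-\kappa=(s_i-\lambda)\mu$ with $\mu$ holomorphic and $\mu(w)=0$. So $\Psi'_i=(1+(t_i-s_i)\,w\otimes\mu)\Psi_i$, and the first factor can be absorbed into $F$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $\Psi_i$ be formed from the germs $w=w_i$ and $\phi=\phi_i$ of a monodromy datum. Then $\pi=(s_i-\lambda)\iota_w\Omega^0_\lambda$ is holomorphic, non-zero and decomposable near $s_i$, and
$$(\Psi_i^{-1})^*\Omega^0_\lambda=\frac{\kappa\wedge\pi}{t_i-\lambda}+\Omega'$$
with $\Omega'$ holomorphic near $\lambda=s_i$.
\end{lemma}

\begin{proof}
We have $\phi\wedge\pi=0$, so $\pi$ is decomposable. At $\lambda=s_i$, contracting $\chi_i\wedge\Omega^0_i=0$ with $w$ gives $\kappa\wedge\pi=\Omega^0_i\ne0$. Therefore
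$$\Omega'=\Omega^0_\lambda-\frac{\kappa\wedge\pi}{s_i-\lambda}$$
has no pole at $s_i$. Also $\iota_w\Omega'=0$ and $\iota_w\pi=0$, so $\Psi_i$ preserves $\Omega'$ and $\pi$. By (\ref{eq:model}), $\Psi_i^*\kappa$ equals $\frac{t_i-\lambda}{s_i-\lambda}\kappa$ modulo $\phi$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lax} we may work with Lax systems.

\emph{The datum.} By Lemma \ref{lem:local} the monodromy has the form (\ref{eq:mon}), and it determines $w_i$ and $\phi_i$ because $\phi_i(U_0)=1$. The monodromy preserves the parallel forms $e$ and $\Omega_\lambda$. Hence $w_i\in V$ and (\ref{eq:constraint2}) holds.

\emph{Uniqueness.} Suppose two Lax systems have the same seed and datum, with fundamental solutions $\Psi$ and $\hat\Psi$. Near $s_i$ we have $\hat\Psi\Psi^{-1}=\hat G_iG_i^{-1}$. So $\hat\Psi\Psi^{-1}$ is entire in $\lambda$, and it equals $1$ at infinity. Thus $\hat\Psi=\Psi$, and the $B_i$ agree. The parallel forms $\Omega_\lambda$ agree at $t=s$, and therefore everywhere.

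\emph{Existence.} Given a seed and a datum, choose small disjoint closed discs $\Delta_i$ about the $s_i$. For $t$ near $s$, the matrix $\Psi_i$ is holomorphic and close to $1$ near $\partial\Delta_i$. Let $\mathcal C$ be the Cauchy projection, acting on H\"older functions on $\bigcup\partial\Delta_i$, onto those which extend holomorphically outside the discs and vanish at infinity. Let $\Phi$ equal $\Psi_i$ on $\partial\Delta_i$. The linear equation
\begin{equation}\label{eq:RH}
\Psi=1+\mathcal C\big(\Psi(1-\Phi^{-1})\big)
\end{equation}
is solved by a Neumann series, holomorphic in $t$. Its solution is holomorphic outside the discs, with $\Psi(t,\infty)=1$. It satisfies $\mathcal C(\Psi\Phi^{-1})=0$, so $G_i=\Psi\Psi_i^{-1}$ extends holomorphically to $\Delta_i$. Both $\Psi$ and $G_i$ equal $1$ at $t=s$, so they are invertible for $t$ near $s$.

In $\Delta_j$ with $j\ne i$, the function $\partial_i\Psi\,\Psi^{-1}=\partial_iG_j\,G_j^{-1}$ is holomorphic. In $\Delta_i$, by (\ref{eq:modelode}),
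\begin{equation}\label{eq:dress}
\partial_i\Psi\,\Psi^{-1}=\partial_iG_i\,G_i^{-1}+G_i\Big(\frac{\Pi}{t_i-\lambda}-w_i\otimes\phi_i\Big)G_i^{-1},\qquad \Pi=w_i\otimes\kappa .
\end{equation}
It also vanishes at infinity. By Liouville's theorem it equals $B_i/(t_i-\lambda)$, where $B_i=G_i\Pi G_i^{-1}|_{\lambda=t_i}$ is a rank one projector. So (\ref{eq:lax}) is flat.

Since $e\Psi_i=e$, the covector $e\Psi^{-1}$ equals $eG_i^{-1}$ in $\Delta_i$. It is therefore entire, and equal to $e$. By Lemma \ref{lem:form}, the parallel form $(\Psi^{-1})^*\Omega^0_\lambda$ is rational in $\lambda$ and vanishes at infinity. It equals $\sum\Omega_i/(t_i-\lambda)$, where $\Omega_i=(G_i^{-1})^*(\kappa\wedge\pi)|_{\lambda=t_i}$. This form is decomposable and divisible by $\kappa G_i^{-1}|_{\lambda=t_i}$. So (L1) and (L2) hold.

At $t=s$ we have $B_i=w_i(s_i)\otimes\chi_i$ and $\Omega_i=\Omega^0_i$. Put $\dot G=\partial_iG_i(s,s_i)$, and let $\Pi'$ be the $\lambda$-derivative of $\Pi$ at $s_i$. Since $G_i(s,\lambda)=1$, the formula for $B_i$ gives $\partial_iB_i=[\dot G,\Pi]+\Pi'$ at $t=s$. Setting $t=s$ in (\ref{eq:dress}) and letting $\lambda\to s_i$ gives $\dot G=\Pi'+w_i\otimes\phi_i$. As $\Pi(\lambda)U_0=0$ for all $\lambda$, it follows that
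$$B_i(\partial_iB_i)U_0=-\Pi\dot GU_0=-w_i(s_i).$$
This proves (L3), and by (\ref{eq:dt}) it shows that $dt_i=\chi_i$ at $p$. The resulting pencil thus has the given seed. It has the given datum because $\Psi=G_i\Psi_i$.

\emph{Equivalence.} A change of coordinates between two germs preserves $\nabla$, so it is linear in flat coordinates centred at $p$. All the constructions above commute with linear isomorphisms.
\end{proof}

The correspondence also commutes with complex conjugation. Real-analytic pencils are therefore classified by the seeds and data which are invariant under conjugation, up to renumbering.

\section{Solutions of the Constraint}\label{sec:solve}

\subsection{Darboux type}
Since $T_\lambda$ is parallel, (\ref{eq:poles}) shows that if one non-degenerate operator of a regular pencil is of Darboux type then all of them are. This happens exactly when every $\theta_i$ in the seed is zero. Equation (\ref{eq:constraint}) then says that $\alpha_i$ is proportional to $\iota_{w_i}g^0_\lambda$, which gives the following classification of the regular flat pencils of \cite{Ferg}.

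\begin{corollary}\label{cor:darboux}
The regular pencils of Darboux type with a given seed are parametrised bijectively by germs $w_i(\lambda)\in V$ and $b_i(\lambda)\in\C$ at $s_i$, subject only to $\chi_i(w_i(s_i))=1$. Here $\alpha_i=b_i(\lambda)(s_i-\lambda)\,\iota_{w_i}g^0_\lambda$. They thus depend on $n(2n+1)$ arbitrary functions of one variable.
\end{corollary}

\subsection{Common Casimirs}
Fix any seed, and a volume form $\mathrm{vol}$ on $W$. For $y\in W\setminus\{0\}$ define $h(y)$ by
$$\iota_y\Omega^0_1\wedge\dots\wedge\iota_y\Omega^0_n=h(y)\,\iota_y\mathrm{vol}.$$
This is possible because the left side is annihilated by $\iota_y$. The function $h$ is holomorphic and homogeneous of degree $n-1$, so it is a polynomial, and $h(U_0)\ne0$. For a pencil with this seed, $h(U)$ is a constant multiple of the Pfaffian of $g$. Put
$$V_0=\{w\in V:\ \partial_wh=0\}.$$

\begin{lemma}\label{lem:vertex}
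In every monodromy datum, $w_i(\lambda)\in V_0$. For each $j$ there is a covector $\epsilon_j\in W^*$ vanishing on $V_0$, with $\epsilon_j(U_0)=1$ and $\Omega^0_j=\epsilon_j\wedge\sigma_j$.
\end{lemma}

\begin{proof}
Each $\iota_y\Omega^0_j$ is decomposable, so
$$(\iota_y\Omega^0_\lambda)^n=n!\prod_j(s_j-\lambda)^{-1}\,h(y)\,\iota_y\mathrm{vol}.$$
The transvections $1+c\,w_i\otimes\phi_i$ preserve $\Omega^0_\lambda$ and $\mathrm{vol}$, and hence $h$. Differentiating in $c$ gives $\phi_i(y)\,\partial_{w_i}h(y)=0$, so $w_i\in V_0$.

The polynomial $h$ vanishes at the non-zero vectors of $\ker\Omega^0_j$, and is invariant under translation by $V_0$. Since $h(U_0)\ne0$ and $U_0\notin V_0$, it follows that $U_0\notin\ker\Omega^0_j+V_0$. Choose $\epsilon_j$ vanishing on this sum, with $\epsilon_j(U_0)=1$. Then $\epsilon_j\wedge\Omega^0_j=0$, and contraction with $U_0$ gives $\Omega^0_j=\epsilon_j\wedge\sigma_j$.
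\end{proof}

\begin{theorem}\label{thm:casimir}
If a regular pencil is not of Darboux type, then its operators have a common Casimir $\int f(u)\,dx$ with $f$ non-constant.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vertex}, $\epsilon_j\Psi_i=\epsilon_j$ for all $i$. As for $e$ in the proof of Theorem \ref{thm:main}, Liouville's theorem gives $\epsilon_j\Psi=\epsilon_j$. Hence $\epsilon_j(v_i)=0$ identically. By (\ref{eq:poles}), the affine function $f=\epsilon_j(U)$ satisfies $\nabla^\lambda df=0$, so $P_\lambda(df)=0$. If $\theta_j\ne0$ then $\epsilon_j\ne e$, and $f$ is not constant.
\end{proof}

For such seeds $V_0\ne V$, while $w_i$ determines $\alpha_i$ up to one function. Their monodromy data therefore involve at most $2n^2$ functions.

\subsection{The general solution}
Write a covector $\eta\in V^*$ as $\sum\eta_j$ with $\eta_j\in E_j^*$, and define
$$\rho(\eta)=\sum_j\epsilon_j\wedge\eta_j,\qquad \mathcal X=\{[\eta]\in\PP(V^*):\ \rho(\eta)\wedge\eta=0\}.$$
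For $w\in V_0$ and $\eta=\iota_wg^0_\lambda$, Lemma \ref{lem:vertex} gives $\iota_w\Omega^0_\lambda=-\rho(\eta)$. Also $\iota_{U_0}\rho(\eta)=\eta$. So (\ref{eq:constraint2}) is equivalent to
\begin{equation}\label{eq:rho}
w\in V_0,\qquad \rho(\eta)=\phi\wedge\eta .
\end{equation}
The second equation does not contain $\lambda$. It has a solution $\phi$ exactly when $[\eta]\in\mathcal X$, and $\phi$ is then unique up to a multiple of $\eta$. The next result is a version of Green's $K_{p,1}$ theorem \cite[Section 3.c]{Green}, for which we give a direct proof.

\begin{proposition}\label{prop:rnc}
Each irreducible component of $\mathcal X$ is either a rational normal curve, or a linear subspace on which $\phi$ can be chosen constant.
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be a component. Choose points $[\eta^1],\dots,[\eta^m]$ of $\mathcal Y$ such that the $\eta^j$ are a basis of its linear span $H$, and write $\rho(\eta^j)=\phi^j\wedge\eta^j$. A general point $\eta=\sum z_j\eta^j$ of $\mathcal Y$ has all $z_j\ne0$, and satisfies
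$$\sum_jz_j(\phi^j-\phi)\wedge\eta^j=0 .$$
By Cartan's lemma, $z_j(\phi^j-\phi)=\sum_kc_{jk}\eta^k$ with $c_{jk}$ symmetric. So we may write
$$\phi^j=\phi^1+\sum_kA_{jk}\eta^k,\qquad \phi=\phi^1+\sum_kq_k\eta^k,$$
with the $A_{jk}$ constant. In terms of $\zeta_j=1/z_j$, the symmetry of $c_{jk}$ reads $\zeta_kA_{jk}-\zeta_jA_{kj}=\zeta_kq_k-\zeta_jq_j$. Summing cyclically over distinct $j,k,l$ gives
\begin{equation}\label{eq:cyc}
\zeta_j(A_{lj}-A_{kj})+\zeta_k(A_{jk}-A_{lk})+\zeta_l(A_{kl}-A_{jl})=0 .
\end{equation}
Let $\Lambda\subset\C^m$ be the linear span of the vectors $\zeta$ so obtained. Then (\ref{eq:cyc}) holds on $\Lambda$. The functions $z_j$ are linearly independent on $\mathcal Y$, so no two of the $\zeta_j$ are proportional on $\Lambda$.

If $m\ge3$ and $\dim\Lambda=2$, then $\mathcal Y$ is the closure of the curve $[1/\zeta_1:\dots:1/\zeta_m]$ parametrised by $\PP\Lambda$. This is a rational normal curve.

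In the remaining cases we claim that $A_{jk}$ is independent of $j\ne k$. For $m\le2$ there is nothing to prove, so let $\dim\Lambda\geq3$. If $\zeta_j,\zeta_k,\zeta_l$ are independent on $\Lambda$, then (\ref{eq:cyc}) gives $A_{jk}=A_{lk}$. If they are dependent, choose $\zeta_r$ outside their span. The triples $(j,k,r)$ and $(l,k,r)$ are then independent, so $A_{jk}=A_{rk}=A_{lk}$. This proves the claim.

Taking $q_k$ to be this common value gives a constant $\phi$ with $\phi^j-\phi\in\C\eta^j$ for all $j$. Then $\rho(\eta)=\phi\wedge\eta$ on the whole of $H$, and $\mathcal Y=\PP H$.
\end{proof}

All monodromy data of a given seed, if there are any, can now be listed. The germ $\eta(\lambda)=(s_i-\lambda)\iota_{w_i}g^0_\lambda$ determines $w_i$, and the holomorphy and normalisation of $w_i$ restrict only the value $\eta(s_i)\neq0$. The curve $[\eta(\lambda)]$ lies in one component of $\mathcal X$.
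\begin{itemize}
\item If this component is linear, the conditions on $w_i$ are linear equations with coefficients rational in $\lambda$.
\item If it is a rational normal curve, then $[\eta]$ is given by one function $\zeta(\lambda)$, and $w_i\in V_0$ is a system of polynomial equations in $(\lambda,\zeta)$. So $\zeta$ is either arbitrary, apart from its initial value, or algebraic.
\end{itemize}
In both cases the scale of $w_i$ and the multiple of $\eta$ in $\phi_i$ are free functions, the former subject to the normalisation at $s_i$. We finish with examples in which the pencil is found by quadratures.

\begin{example}\label{ex:quad}
Let $W_0$ be a vector space of dimension $n+1$, and $\Lambda\subset\bigwedge^2W_0^*$ a subspace of dimension $n$. Take curves $\beta_i(\tau)\in\Lambda$ and $\ell_i(\tau)\in W_0^*$ with $\ell_i\wedge\beta_i=0$. Let $M$ have coordinates $(t,y)$, where $y$ lies in an affine hyperplane of $W_0$ not containing $0$. Put $m_i=\ell_i(t_i)(y)$ and
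\begin{equation}\label{eq:ex}
g_\lambda=\sum_i\frac{m_i\;\iota_y\beta_i(t_i)\wedge dt_i}{t_i-\lambda},\qquad
z_\lambda=\sum_i\int_{s_i}^{t_i}\frac{\ell_i(\tau)(y)\,\beta_i(\tau)}{\tau-\lambda}\,d\tau\in\Lambda .
\end{equation}
We claim that, near a point with $t=s$ where $g_\lambda$ is non-degenerate, this is a regular pencil with flat coordinates $(y,z_\lambda)$.

Non-degeneracy implies that $m_i\ne0$ and that the $\beta_i$ are a basis of $\Lambda$, so $(y,z_\lambda)$ are coordinates. On $\Lambda\oplus W_0$ take the constant three-form
$$\Omega\big((z,y),(z',y'),(z'',y'')\big)=z(y',y'')+z'(y'',y)+z''(y,y').$$
With $U=(z_\lambda,y)$ we find $\Omega(U,dU,dU)=g_\lambda$, the terms containing integrals cancelling because $\ell_i\wedge\beta_i=0$. So the conditions of Theorem \ref{thm:DP} hold for each $\lambda$.

Let $\nabla$ be the connection with flat coordinates $y$ and $z=\lim_{\lambda\to\infty}(-\lambda z_\lambda)$. Write $\dot\beta_i=\sum_j\gamma_{ij}\beta_j$, and put $q_i=m_i\nabla dt_i+(\partial_im_i)\,dt_i^2+2\,d_ym_i\,dt_i$. The equation $\nabla dz=0$ gives $q_j=-\sum_im_i\gamma_{ij}\,dt_i^2$. Therefore
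$$\nabla dz_\lambda=\sum_i\Big(\frac{q_i\beta_i+m_i\dot\beta_i\,dt_i^2}{t_i-\lambda}-\frac{m_i\beta_i\,dt_i^2}{(t_i-\lambda)^2}\Big)=-\sum_i\frac{v_i(z_\lambda)}{t_i-\lambda}\,dt_i^2,$$
where $v_i=\partial_i+\sum_j(t_i-t_j)\gamma_{ij}\,m_im_j^{-1}\partial_j$. Also $v_i(y)=0$. The connection with flat coordinates $(y,z_\lambda)$ thus has the form (\ref{eq:poles}), and Proposition \ref{prop:poles} proves the claim.
\end{example}

\begin{example}
Let $k+l=n-1$, and let $W_0$ consist of the pairs $y=(y_1,y_2)$ of polynomials in $\zeta$ of degrees at most $k$ and $l$. The forms
$$\beta(\zeta)(y,y')=y_1(\zeta)y'_2(\zeta)-y_2(\zeta)y'_1(\zeta)$$
span a space $\Lambda$ of dimension $n$. In Example \ref{ex:quad} take
$$\beta_i(\tau)=\beta(\zeta_i(\tau)),\qquad \ell_i(\tau)(y)=f_i(\tau)\,y_1(\zeta_i(\tau))+\tilde f_i(\tau)\,y_2(\zeta_i(\tau)),$$
with $3n$ arbitrary functions $\zeta_i,f_i,\tilde f_i$. Suppose the $\zeta_i(t_i)$ are distinct and $m_i\ne0$. Then $g_\lambda$ is non-degenerate exactly when $y'\mapsto y_1y_2'-y_2y_1'$ maps onto the polynomials of degree at most $n-1$. This happens exactly when the resultant of $y_1$ and $y_2$ is non-zero.

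The Pfaffian polynomial $h$ of $\Omega$ thus has the same zeros and the same degree as this resultant, whereas for Darboux type $h$ is a multiple of $e^{n-1}$. A general choice of the hyperplane therefore gives pencils which are not of Darboux type, for every $n\ge2$.

If $k,l\ge1$, the resultant is irreducible of degree at least 2. Projective reciprocal transformations act linearly on the three-form \cite{VV}, so not even these can bring the operators to constant form. The $\beta(\zeta)$ are then the rulings of a smooth rational normal scroll and have no common linear factor. This realises the first alternative of Proposition \ref{prop:rnc}.
\end{example}

\section{Conclusions}

The compatibility of two non-degenerate operators of degree 2 is an algebraic condition in full generality. For regular pencils, the nonlinear equations of compatibility are solved locally by the linear integral equation (\ref{eq:RH}), and the free data are the monodromies (\ref{eq:mon}). Pencils of Darboux type form the largest family. All others have a common Casimir, and some of them are not projectively equivalent to Darboux type.

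The classification is local and analytic, and it does not cover pencils with constant eigenvalues or with fewer than $n$ distinct eigenvalues. Theorem \ref{thm:compat} still applies to these, but the method of Section \ref{sec:class} needs moving poles with residues of rank one. For regular pencils both sides of the identity $[K_\eta,C_\xi]=2C_\eta C_\xi$ vanish. We do not know whether this is so for every compatible pair.

\begin{thebibliography}{99}

\bibitem{BKM} A.~V. Bolsinov, A.~Yu. Konyaev and V.~S. Matveev, \emph{Applications of Nijenhuis geometry III: Frobenius pencils and compatible non-homogeneous Poisson structures}, arXiv:2112.09471.

\bibitem{CC} G. Carlet and M. Casati, \emph{On the structure of homogeneous local Poisson brackets}, arXiv:2505.01138.

\bibitem{CV} M. Casati and R. Vitolo, \emph{Doyle--Pot\"emin canonical form of homogeneous Hamiltonian operators}, arXiv:2612.04213.

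\bibitem{Doyle} P.~W. Doyle, \emph{Differential geometric Poisson bivectors in one space variable}, J. Math. Phys. 34 (1993), 1314--1338.

\bibitem{Dub} B. Dubrovin, \emph{Flat pencils of metrics and Frobenius manifolds}, arXiv:math/9803106.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu and Y. Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws}, arXiv:math/0410027.

\bibitem{DN} B.~A. Dubrovin and S.~P. Novikov, \emph{On Poisson brackets of hydrodynamic type}, Soviet Math. Dokl. 30 (1984), 651--654.

\bibitem{Fera} E.~V. Ferapontov, \emph{Compatible Poisson brackets of hydrodynamic type}, J. Phys. A 34 (2001), 2377--2388.

\bibitem{Ferg} J.~T. Ferguson, \emph{Flat pencils of symplectic connections and Hamiltonian operators of degree 2}, arXiv:0704.1401.

\bibitem{Green} M.~L. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

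\bibitem{Kri} I.~M. Krichever, \emph{An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation}, Soviet Math. Dokl. 22 (1980), 79--84.

\bibitem{LOV} P. Lorenzoni, S. Opanasenko and R. Vitolo, \emph{Hamiltonian operators of the first and higher orders: compatibility and reciprocal invariance}, arXiv:2612.29030.

\bibitem{LV} P. Lorenzoni and R. Vitolo, \emph{Bi-Hamiltonian structures of KdV type, cyclic Frobenius algebrae and Monge metrics}, J. Phys. A 57 (2024), 485202.

\bibitem{Magri} F. Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{Mok} O.~I. Mokhov, \emph{Compatible flat metrics}, J. Appl. Math. 2 (2002), 337--370.

\bibitem{Pot} G.~V. Potemin, \emph{On Poisson brackets of differential-geometric type}, Soviet Math. Dokl. 33 (1986), 30--33.

\bibitem{VV} P. Vergallo and R. Vitolo, \emph{Projective geometry of homogeneous second-order Hamiltonian operators}, Nonlinearity 36 (2023), 5311--5333.

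\end{thebibliography}

\end{document}
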